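\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\fB}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{frontmatter}

\title{Banach limits and measurability in Marcinkiewicz ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semenov, Sukochev, Usachev and Zanin classified the measurable operators in $\cL_{1,\infty}$. They proved that Dixmier and Connes-Dixmier measurability agree there, and left open whether they agree in $\M_{1,\infty}$. We show that they do not. More generally, for every ideal lying between a Marcinkiewicz ideal $\M_\psi$ and its principal subideal $\cL_\psi$, we give necessary and sufficient conditions on singular values for each possible coincidence among the classes of Dixmier, Connes-Dixmier and $M$-invariant traces, and among the corresponding classes of measurable operators. For Banach ideals and principal ideals we describe, in terms of eigenvalues, the operators measurable with respect to all positive normalised traces. We also prove that every positive trace on $\M_\psi$ is dominated by a multiple of a Dixmier trace, and determine the Banach limits whose traces extend from $\cL_{1,\infty}$ to $\M_{1,\infty}$.
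\end{abstract}

\begin{keyword}
Singular traces \sep Banach limits \sep measurable operators \sep Tauberian theorems.

\medskip \MSC 47B10 \sep 47L20 \sep 40E05 \sep 58B34
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $H$ be a separable infinite-dimensional Hilbert space. By an ideal we mean a two-sided ideal of $B(H)$ consisting of compact operators, and by a trace a unitarily invariant linear functional on it. We write $\mu(A)=\{\mu(k,A)\}_{k\ge0}$ for the singular values of $A$, and $\lambda(A)$ for its eigenvalues, counted with algebraic multiplicity and arranged by decreasing modulus.

Fix a concave function $\psi\ge0$ on $[0,\infty)$ with $\psi(0)=0$ and $\psi(\infty)=\infty$. The Marcinkiewicz ideal $\M_\psi$ consists of the compact operators with
$$\|A\|_{\M_\psi}:=\sup_{n\ge0}\frac1{\psi(n+1)}\sum_{k=0}^n\mu(k,A)<\infty .$$
Let $\cL_\psi$ be the ideal generated by $A_\psi:=\diag\{\psi(k+1)-\psi(k)\}_{k\ge0}$. For $\psi(t)=\log(1+t)$ these are the ideals $\M_{1,\infty}$ and $\cL_{1,\infty}$. A dilation invariant extended limit $\omega$ on $L_\infty(0,\infty)$ defines the weight
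$$\Tr_\omega(A):=\omega\Big(t\mapsto\frac1{\psi(t)}\int_0^t\mu(s,A)\,ds\Big),\qquad 0\le A\in\M_\psi,$$
where $\mu(A)$ is read as a step function. We assume throughout that
\begin{equation}\label{standing}
\omega\big(t\mapsto\psi(2t)/\psi(t)\big)=1\quad\text{for every such }\omega .
\end{equation}
By~\cite{KSS}, this is exactly the condition under which all these weights extend to traces. It follows from the original assumption of Dixmier~\cite{D},
\begin{equation}\label{dix}
\lim_{t\to\infty}\psi(2t)/\psi(t)=1 .
\end{equation}

Let $\J$ be an ideal with $\cL_\psi\subset\J\subset\M_\psi$, and put $(Mf)(t)=\frac1{\log t}\int_1^tf(s)\frac{ds}s$. Four classes of traces on $\J$ are in common use. The class $\cD$ of Dixmier traces consists of the restrictions of all $\Tr_\omega$. The class $\cC$ of Connes-Dixmier traces is obtained from $\omega=\gamma\circ M$ with $\gamma$ an extended limit, and the class $\cD_M$ from $\omega=\omega\circ M$. Finally, $\PT$ is the class of all positive traces on $\J$ with $\tau(A_\psi)=1$. Following Connes~\cite{C}, an operator is called $\mathcal A$-measurable if all traces of the class $\mathcal A$ agree on it. We denote the set of such operators by $\J^{\mathcal A}$. We also write $\J^{\lim}$ for the set of $A\in\J$ such that $\psi(n+1)^{-1}\sum_{k\le n}\lambda(k,A)$ converges for every choice of $\lambda(A)$.

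Semenov, Sukochev, Usachev and Zanin~\cite{SSUZ}, using an idea of Pietsch, described all four classes on $\cL_{1,\infty}$ by means of Banach limits. They obtained
\begin{equation}\label{chain}
\cD_M\subsetneq\cC\subsetneq\cD\subsetneq\PT,\qquad
\cL_{1,\infty}^{\PT}\subsetneq\cL_{1,\infty}^{\cD}=\cL_{1,\infty}^{\cC}\subsetneq\cL_{1,\infty}^{\cD_M},
\end{equation}
and characterised $\cL_{1,\infty}^{\PT}$ by almost convergence. The equality in~\eqref{chain} and this characterisation answered, for $\cL_{1,\infty}$, questions of Carey and Sukochev~\cite[p.~1061]{CS}. Whether the equality holds in $\M_{1,\infty}$ is stated as open in~\cite{SSUZ}.

Outside $\cL_{1,\infty}$ the closest results are the following. Pietsch reduced traces on an arbitrary ideal to shift invariant functionals~\cite{P3}; see~\cite{P1} for $\M_{1,\infty}$. Levitina and Usachev~\cite{LU} and Ponge and Tian~\cite{PT1,PT2} carried the description by Banach limits over to ideals defined by $\mu(k,A)=O(g(k))$. For $g$ regularly varying of index $-1$, the papers~\cite{PT1,PT2} characterise Dixmier and $\PT$-measurability. For \emph{positive} operators in $\M_\psi$, Lord, Sedaev and Sukochev~\cite{LSS} proved that $\cD$- and $\cC$-measurability agree if $t\frac d{dt}\log\psi(e^t)$ is bounded. Sukochev, Usachev and Zanin~\cite{SUZ} gave a function $\psi$ for which they differ, and proved under~\eqref{dix} that positive Dixmier measurable operators lie in $\M_\psi^{\lim}$; see also~\cite{SS}. That $\cC\ne\cD$ on $\M_{1,\infty}$ is shown in~\cite{P2,SUZ}.

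We determine what becomes of~\eqref{chain} on every ideal $\J$. Put
$$I_n:=\{2^n-1,\dots,2^{n+1}-2\},\quad \Psi_n:=\psi(2^{n+1}-1),\quad \nu_n(A):=\frac1{\Psi_n}\sum_{k\in I_n}\mu(k,A).$$
The answer depends on whether $\nu(A)$ can carry two portions of mass at a certain distance from each other.

\begin{dfn}
Let $\nu\ge0$ be a sequence. Consider $\eps>0$ and integers $p_j\le q_j<r_j\le s_j$, $p_j\to\infty$, such that
$$\sum_{n=p_j}^{q_j}\nu_n\ge\eps,\qquad \sum_{n=r_j}^{s_j}\nu_n\ge\eps,\qquad j\ge1 .$$
We say that $\nu$ splits at short range if such data exist with $r_j-q_j\to\infty$ and $s_j/p_j\to1$. We say that $\nu$ splits at long range if they exist with $\inf_j r_j/q_j>1$ and $\sup_js_j/p_j<\infty$.
\end{dfn}

We consider three conditions on the ideal.
\begin{enumerate}
\item[$(N_0)$] $\nu_n(A)\to0$ for every $A\in\J$.
\item[$(N_1)$] No sequence $\nu(A)$, $A\in\J$, splits at short range.
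\item[$(N_2)$] No sequence $\nu(A)$, $A\in\J$, splits at long range.
\end{enumerate}

\begin{thm}\label{main}
Let $\J$ be any ideal with $\cL_\psi\subset\J\subset\M_\psi$.
\begin{enumerate}
\item[(i)] $\J^{\lim}=\J^{\cD}$ if and only if $(N_0)$ holds.
\item[(ii)] $\J^{\cD}=\J^{\cC}$ if and only if $(N_1)$ holds.
\item[(iii)] Each of the equalities $\J^{\cC}=\J^{\cD_M}$ and $\cC=\cD_M$ is equivalent to $(N_2)$.
\item[(iv)] Each of the equalities $\cD=\cC$ and $\cD=\cD_M$ is equivalent to the conjunction of $(N_1)$ and $(N_2)$.
\item[(v)] If~\eqref{dix} holds, then $\J^{\PT}\ne\J^{\cD}$, and so $\cD\ne\PT$.
\end{enumerate}
\end{thm}

In $\cL_{1,\infty}$ we have $\nu_n(A)=O(1/n)$ and $\nu_n(A_\psi)=1/(n+1)$. Thus $(N_0)$ and $(N_1)$ hold, $(N_2)$ fails, and we recover~\eqref{chain}. In every $\M_\psi$ all three conditions fail. In particular,
$$\M_{1,\infty}^{\cD}\subsetneq\M_{1,\infty}^{\cC},$$
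which answers the open question in the negative. A counterexample exists below any decreasing bound $g(k)$ on the singular values with $kg(k)\to\infty$ (Theorem~\ref{sharp}). For positive operators, under~\eqref{dix}, we replace the sufficient condition of~\cite{LSS} by a necessary and sufficient one (Theorem~\ref{regular}).

The question about $\PT$-measurability also has an answer in $\M_{1,\infty}$. All positive normalised traces on this ideal take the value $c$ on $A$ if and only if
\begin{equation}\label{ptlog}
\lim_{m\to\infty}\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n}\Big|\frac1{m\log2}\sum_{i=2^k-1}^{2^{k+m}-2}\lambda(i,A)-c\Big|=0 .
\end{equation}
This comes from Theorem~\ref{pt}, which covers all Banach ideals and all principal ideals $\J$ and needs no regular variation. We do not give such a criterion for other ideals, and we compare $\PT$ with $\cD$ only under~\eqref{dix}.

After the preliminaries, the argument runs as follows.

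1. In Section~\ref{tr} we recall Pietsch's correspondence and its spectral form, and identify the sequence space attached to $\M_\psi$.

2. In Section~\ref{sub} we describe $\cD$, $\cC$ and $\cD_M$ by Banach limits. We then prove that a positive trace on $\J$ extends to a positive trace on $\M_\psi$ exactly when it is dominated by a multiple of a Dixmier trace.

3. Section~\ref{me} contains the criterion for $\PT$-measurability and the proof of Theorem~\ref{main}. The key observation is that the sequences to which Banach limits get applied are precisely the bounded sequences whose increments are dominated by some $\nu(A)$.

4. In Section~\ref{app} we specialise to Marcinkiewicz and principal ideals.

\section{Preliminaries}

Sequences are indexed by $n\ge0$, and terms with a negative index are zero. Products and quotients of sequences are coordinatewise. We use the operators
$$(Sx)_n=x_{n-1},\quad (Tx)_n=x_{n+1},\quad (Cx)_n=\frac1{n+1}\sum_{k=0}^nx_k,\quad \bar S_m=\frac1m\sum_{i=0}^{m-1}S^i .$$
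An extended limit is a positive linear functional extending the limit at infinity, and a Banach limit is an $S$-invariant extended limit on $l_\infty$. A sequence with bounded partial sums lies in $(I-S)l_\infty$, so every Banach limit vanishes on it.

Let $\fB_1$ be the set of Banach limits, $\fB_2$ the set of functionals $\gamma\circ C$ with $\gamma$ an extended limit, and $\fB_3$ the set of extended limits with $\beta=\beta\circ C$. Then $\fB_3\subset\fB_2\subset\fB_1$. For real $x\in l_\infty$ put $\rho_i(x):=\sup_{\beta\in\fB_i}\beta(x)$. We have
\begin{equation}\label{rho}
\rho_1(x)=\lim_{m\to\infty}\limsup_{n\to\infty}(\bar S_mx)_n,\qquad \rho_2(x)=\limsup_{n\to\infty}(Cx)_n,
\end{equation}
the first formula being due to Sucheston~\cite{S}. A sequence is almost convergent if all Banach limits agree on it. By Lorentz's theorem~\cite{L}, this means that its means over intervals of length $m$ converge to a constant as $m\to\infty$, uniformly in the position of the interval.

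The set $\fB_3$ is studied in~\cite{SeS}. We need only two elementary facts about it.

\begin{lem}\label{b3}
Let $x\in l_\infty$ be real.

(i) If $x\ge c$ on intervals $[n_j,m_j]$ with $n_j\ge1$ and $m_j/n_j\to\infty$, then $\rho_3(x)\ge c$.

(ii) If $x\ge0$ is supported in $\bigcup_j[p_j,Kp_j]$ and $p_{j+1}/p_j\to\infty$, then $\rho_3(x)=0$.
\end{lem}

\begin{proof}
(i) If a bounded sequence $y$ satisfies $y\ge c-o(1)$ on $[n_j,m_j]$ as $j\to\infty$, then $Cy\ge c-o(1)$ on $[\sqrt{n_jm_j},m_j]$. By induction, $\liminf_j(C^ix)_{m_j}\ge c$ for every $i$. Let $\gamma$ be an extended limit taken along $\{m_j\}$. Any weak$^*$ cluster point $\beta$ of $\frac1N\sum_{i=1}^N\gamma\circ C^i$ belongs to $\fB_3$ and satisfies $\beta(x)\ge c$.

(ii) Discarding finitely many intervals, we assume that $p_1\ge1$ and that consecutive intervals are separated by nonempty gaps. Define $x'$ by changing $x$ to a constant $-\eta_j$ on the gap $(Kp_j,p_{j+1})$, chosen so that $\sum_{p_j\le n<p_{j+1}}x'_n/n=0$. The harmonic sums over the intervals are bounded, while those over the gaps tend to infinity. Hence $\eta_j\to0$, and $z_n:=\sum_{k=1}^nx'_k/k$ is bounded. Since $(n+1)z_n-nz_{n-1}=z_n+x'_n$, we have $C(z+x')=z$. Therefore $\beta(x)=\beta(x')=0$ for $\beta\in\fB_3$.
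\end{proof}

We use the following theorem of Kalton~\cite{K} and Dykema and Kalton~\cite{DK}.

\begin{thm}\label{kalton}
If $\J$ is a quasi-Banach ideal and $A\in\J$, then $\diag\lambda(A)\in\J$, and $\tau(A)=\tau(\diag\lambda(A))$ for every trace $\tau$ on $\J$.
\end{thm}

Every trace satisfies $\tau(VAV^*)=\tau(A)$ for isometries $V$. So for normal $A$ the same conclusion holds in every ideal. We also recall (see~\cite{LSZ}) that for positive compact $A,B$
\begin{equation}\label{fan}
\sum_{k<N}\mu(k,A+B)\le\sum_{k<N}\big(\mu(k,A)+\mu(k,B)\big)\le\sum_{k<2N}\mu(k,A+B),
\end{equation}
and that $A$ belongs to the ideal generated by $B$ if and only if $\mu(k,A)\le K\mu(\lfloor k/2^m\rfloor,B)$ for some $K$, $m$ and all $k$.

\section{Traces on $\M_\psi$ and its subideals}\label{tr}

Define
$$(Rx)_n:=\sum_{k\in I_n}x_k,\qquad (Da)_k:=2^{-n}a_n\quad(k\in I_n),$$
so that $RD=I$. For an ideal $\J$ let $X(\J):=\{a:\diag Da\in\J\}$. This linear space is solid: $|a'|\le|a|$ and $a\in X(\J)$ imply $a'\in X(\J)$. It is invariant under $S$ and $T$, because
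\begin{equation}\label{shift}
\begin{gathered}
(DSa)_0=0,\quad (DSa)_{2k+1}=(DSa)_{2k+2}=\tfrac12(Da)_k,\\
(DTa)_k=2(Da)_{2k+1}.
\end{gathered}
\end{equation}
Note that $\lfloor k/2\rfloor\le2^n-1$ for $k\in I_n$. Hence, if $|x|$ is decreasing and $\diag x\in\J$, then any sequence bounded on each $I_n$ by a fixed multiple of $|x_{2^n-1}|$ defines a diagonal operator in $\J$. In particular, $Rx\in X(\J)$.

The next theorem is Pietsch's correspondence~\cite{P3}, in the spectral form used in~\cite{SSUZ,PT2}. We include a proof for our normalisation.

\begin{thm}\label{pietsch}
For every ideal $\J$, the map $\tau\mapsto\theta:=\tau\circ\diag\circ D$ is a linear bijection from the traces on $\J$ onto the $S$-invariant linear functionals on $X(\J)$. The trace $\tau$ is positive if and only if $\theta$ is. Moreover,
\begin{equation}\label{lid}
\tau(A)=\theta(R\lambda(A))
\end{equation}
for all normal $A\in\J$, and for all $A\in\J$ if $\J$ is quasi-Banach.
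\end{thm}

\begin{proof}
By~\eqref{shift}, $\diag DSa=\frac12\sum_{i=1}^2V_i(\diag Da)V_i^*$ with isometries $V_1,V_2$. So $\theta$ is $S$-invariant.

Let $x=\lambda(A)$, and let $z$ be the real or imaginary part of $x-DRx$. On $I_n$ the terms of $z$ have sum zero and modulus at most $2|x_{2^n-1}|$. Order them so that each term has sign opposite to that of the sum of the preceding ones. Then all partial sums obey the same bound. Let $u_k$ be the partial sum ending with $z_k$. We have $\diag u\in\J$ and $z=u-u\circ\pi$, where $\pi$ permutes each $I_n$ cyclically. Hence $\tau(\diag z)=0$. With Theorem~\ref{kalton} and the remark after it, this gives~\eqref{lid}. Injectivity and the statement on positivity follow.

Conversely, let $\theta$ be $S$-invariant, and put $\tau(A):=\theta(R\mu(A))$ for $A\ge0$. For positive $A,B\in\J$, inequality~\eqref{fan} shows that the sequence $y$ of partial sums of $R(\mu(A)+\mu(B)-\mu(A+B))$ satisfies $0\le y\le TR\mu(A+B)$. Thus $y\in X(\J)$ and $\tau(A)+\tau(B)-\tau(A+B)=\theta(y-Sy)=0$. So $\tau$ extends to a trace.

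Finally, let $0\le a\in X(\J)$, and let $x$ be the decreasing rearrangement of $Da$. The partial sums $y_n$ of $Rx-a$ satisfy
$$0\le y_n\le2^{n+1}\sup_{j>n}2^{-j}a_j\le2^{n+1}x_{2^{n+1}-1}\le2(Rx)_n .$$
Again $y\in X(\J)$, and therefore $\tau(\diag Da)=\theta(Rx)=\theta(a)$.
\end{proof}

Put $w:=R\mu(A_\psi)$, that is, $w_n=\Psi_n-\Psi_{n-1}>0$. Let
$$(Wa)_n:=\frac1{\Psi_n}\sum_{k=0}^na_k,\qquad \|a\|:=\sup_n(W|a|)_n .$$
The shift $S$ is a contraction for this norm. For $\psi(t)=\log(1+t)$ we have $w_n=\log2$ and $W=C/\log2$. Observe also that~\eqref{standing} forces $\psi(t)=o(t)$, since otherwise $\psi(2t)/\psi(t)\to2$.

\begin{lem}\label{norm}
We have $X(\M_\psi)=\{a:\|a\|<\infty\}$ and
$$\|\diag DS^ma\|_{\M_\psi}\le(1+2^{1-m})\|a\|,\qquad m\ge0 .$$
\end{lem}

\begin{proof}
Clearly $\|a\|\le\|\diag Da\|_{\M_\psi}$. Now let $\|a\|=1$ and $N\ge1$, and choose $n$ with $2^{n+1}-1\le N<2^{n+2}-1$. The sequence $DS^ma$ lists $2^{-k-m}a_k$ exactly $2^{k+m}$ times, and it tends to zero because $\psi(t)=o(t)$. The moduli of the terms with $k\le n$ add up to at most $\Psi_n\le\psi(N)$. For $k>n$, concavity gives $|a_k|\le\Psi_k\le2^{k+1}\psi(N)/N$. So any $N$ terms have total modulus at most $(1+2^{1-m})\psi(N)$.
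\end{proof}

\section{Subclasses of positive normalised traces}\label{sub}

From now on $\cL_\psi\subset\J\subset\M_\psi$. For $A\in\M_\psi$ set
$$G(A):=WR\lambda(A)=\Big\{\frac1{\Psi_n}\sum_{k=0}^{2^{n+1}-2}\lambda(k,A)\Big\}_{n\ge0}.$$
The following change of variables extends~\cite[Theorems 5.8, 5.13 and 5.15]{SSUZ}; compare~\cite{P2,LU}.

\begin{thm}\label{dict}
For every Banach limit $\beta$ the functional $\beta\circ W$ is $S$-invariant on $X(\M_\psi)$. The corresponding trace $\tau_\beta$ satisfies $\tau_\beta(A)=\beta(G(A))$ for all $A\in\M_\psi$. The classes $\cD$, $\cC$, $\cD_M$ consist of the restrictions of $\tau_\beta$ with $\beta$ in $\fB_1$, $\fB_2$, $\fB_3$, respectively.
\end{thm}

\begin{proof}
Put $(\iota x)(t)=x_n$ for $2^n\le t<2^{n+1}$, $(\iota x)(t)=0$ for $t<1$, and $(\kappa f)_n=\int_n^{n+1}f(2^u)\,du$. Then $\kappa\iota=I$. Since $(Mf)(2^u)=\frac1u\int_0^uf(2^v)\,dv$, both $M\iota x-\iota Cx$ and $\kappa Mf-C\kappa f$ vanish at infinity. Further, $(\iota Sx)(t)=(\iota x)(t/2)$, and $\kappa(f(s\,\cdot))-\kappa f$ has bounded partial sums for each $s>0$. Consequently, $\omega\mapsto\omega\circ\iota$ maps the three classes of extended limits defining $\cD,\cC,\cD_M$ into $\fB_1,\fB_2,\fB_3$. It maps them onto these sets, with right inverse $\beta\mapsto\beta\circ\kappa$.

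Let $\beta=\omega\circ\iota$ and $e(t):=\psi(4t)/\psi(t/4)-1$. The function $1+e$ is a product of four dilates of $\psi(2t)/\psi(t)$, each with values in $[1,2]$. So~\eqref{standing} gives $\omega(e)=0$. For $2^n\le t<2^{n+1}$, $n\ge1$, the numbers $\Psi_{n-1},\Psi_n,\Psi_{n+1},\psi(t)$ all lie in $[\psi(t/4),\psi(4t)]$. Thus $w_n/\Psi_n\le e(t)$ and $\beta(w/\Psi)=0$. As $|SWa-WSa|\le\|a\|\,w/\Psi$, the functional $\beta\circ W$ is $S$-invariant. The formula for $\tau_\beta$ is~\eqref{lid}.

For $A\ge0$, $a=R\mu(A)$ and the same $t$, we have
$$(Wa)_{n-1}-\|a\|e(t)\le\frac1{\psi(t)}\int_0^t\mu(s,A)\,ds\le(Wa)_{n+1}+\|a\|e(t).$$
Applying $\omega$, we obtain $\Tr_\omega(A)=\beta(Wa)=\tau_\beta(A)$.
\end{proof}

In particular, $A$ is $\cD$-measurable if and only if $G(A)$ is almost convergent, and $\cC$-measurable if and only if $CG(A)$ converges. Also $\J^{\lim}\subset\J^{\cD}$.

For a positive trace on $\M_\psi$ let $\|\tau\|$ be its supremum over the positive part of the unit ball. This is finite because $\M_\psi$ is complete.

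\begin{thm}\label{dom}
Let $\tau$ be a positive trace on $\J$, let $\theta=\tau\circ\diag\circ D$, and let $K>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\tau$ extends to a positive trace on $\M_\psi$ of norm at most $K$;
\item[(ii)] $\theta(a)\le K\limsup_n(Wa)_n$ for all $0\le a\in X(\J)$;
\item[(iii)] $\tau\le K\tau_\beta$ on the positive cone of $\J$ for some Banach limit $\beta$.
\end{enumerate}
In particular, every positive trace $\tau$ on $\M_\psi$ is dominated by $\|\tau\|\Tr_\omega$ for some Dixmier trace $\Tr_\omega$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By Lemma~\ref{norm}, $\theta(a)=\theta(S^ma)\le K(1+2^{1-m})\|a\|$ for all $m$. Hence $\theta(a)\le K\|a\|$. The functional $\theta$ takes the same value $\eta\ge0$ on all unit vectors, and $\eta\Psi_n\le\theta(w)$ for all $n$, so $\eta=0$. Therefore $\theta(a)=\theta(a\chi_{[N,\infty)})\le K\sup_{n\ge N}(Wa)_n$ for every $N$.

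(ii)$\Rightarrow$(iii). For $a\ge0$ we have $W\bar S_ma\le\bar S_mWa$. Applying (ii) to $\bar S_ma$ and using~\eqref{rho}, we get $\theta(a)\le K\rho_1(Wa)$. For real $y\in l_\infty$ put
$$P(y):=\inf\{K\rho_1(y+Wa)-\theta(a):\ 0\le a\in X(\J)\}.$$
Then $-K\rho_1(-y)\le P(y)\le K\rho_1(y)$, and $P$ is sublinear. By the Hahn-Banach theorem there is a linear functional $\beta$ with $K\beta\le P$. Since $\beta\le\rho_1$, it is a Banach limit. For $a\ge0$ we have $-K\beta(Wa)\le P(-Wa)\le-\theta(a)$. Now use~\eqref{lid}.

(iii)$\Rightarrow$(i). For $0\le a\in X(\M_\psi)$ put
$$\tilde\theta(a):=\sup\{\theta(b):\ b\in X(\J),\ 0\le b\le a\}\le K\beta(Wa).$$
As $X(\J)$ is solid, $\tilde\theta$ is additive by the Riesz decomposition property. It is $S$-invariant, because $0\le b\le Sa$ means that $b=STb$ with $0\le Tb\le a$. The corresponding trace on $\M_\psi$ extends $\tau$ by~\eqref{lid}. It is dominated by $K\tau_\beta$, so its norm is at most $K$.
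\end{proof}

In~\cite[Theorem 4.7]{SSUZ} it is shown that some positive trace on $\cL_{1,\infty}$ has no positive extension to $\M_{1,\infty}$. We can now say which ones do.

\begin{cor}
Let $\beta$ be a Banach limit. The trace $A\mapsto\beta(R\lambda(A))/\log2$ on $\cL_{1,\infty}$ extends to a positive trace on $\M_{1,\infty}$ of norm at most $K$ if and only if
$$\beta(\chi_E)\le K\limsup_{n\to\infty}\frac{|E\cap[0,n]|}{n+1}\quad\text{for every }E\subset\{0,1,2,\dots\}.$$
\end{cor}

\begin{proof}
Here $X(\J)=l_\infty$, and condition (ii) of Theorem~\ref{dom} reads $\beta(x)\le K\limsup Cx$ for $0\le x\le1$. Given such an $x$, let $E$ be the set of $n$ at which $\lfloor x_0+\dots+x_n\rfloor$ increases. Then $x-\chi_E$ has bounded partial sums, so neither side changes when $x$ is replaced by $\chi_E$.
\end{proof}

\section{Measurability}\label{me}

We begin with the class $\PT$. Sublinear functionals were used in a related way to construct traces on Banach ideals by Sukochev and Zanin~\cite{SZ}.

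\begin{thm}\label{pt}
Let $\J$ be a Banach ideal or a principal ideal, and let $A\in\J$. If $\J$ is not quasi-Banach, assume that $A$ is normal. Put $x=R\lambda(A)-cw$. All traces from $\PT$ take the value $c$ on $A$ if and only if there is $0\le b\in X(\J)$ with the following property: for every $\eps>0$ there is $0\le z\in X(\J)$ such that
\begin{equation}\label{interval}
\Big|\sum_{n=p}^qx_n\Big|\le\eps\sum_{n=p}^qb_n+z_{p-1}+z_q,\qquad0\le p\le q .
\end{equation}
If $\J$ is generated by $B\ge0$, one may take $b=R\mu(B)$.
\end{thm}

An operator is measurable exactly when its real and imaginary parts are, so the assumption of normality loses nothing. In $\cL_{1,\infty}$, condition~\eqref{interval} is Lorentz's criterion of almost convergence.

\begin{proof}
Write $X=X(\J)$. If $\sigma$ is a positive trace on $\J$, then $(\sigma+\tau_\beta)/(\sigma(A_\psi)+1)$ belongs to $\PT$. So all traces from $\PT$ equal $c$ on $A$ if and only if all positive traces vanish on $A-cA_\psi$. By Theorem~\ref{pietsch}, this means that all positive $S$-invariant functionals on $X$ vanish on $x$. Treating real and imaginary parts separately, we may assume that $x$ is real.

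Assume~\eqref{interval}. Put $y_{-1}=0$ and $y_n=\max\{-z_n,\ y_{n-1}+x_n-\eps b_n\}$. Then
$$y_n=\max_{0\le p\le n+1}\Big\{-z_{p-1}+\sum_{k=p}^n(x_k-\eps b_k)\Big\}\in[-z_n,z_n].$$
Hence $y\in X$ and $x\le\eps b+y-Sy$. So $\theta(x)\le\eps\theta(b)$ for every positive $S$-invariant $\theta$. The same holds for $-x$, and thus $\theta(x)=0$.

For the converse, write $a\preceq u$ if $a\le u+y-Sy$ for some real $y\in X$. For real $a\in X$ define
$$P(a):=\inf\{\|\diag Du\|_{\J}:\ 0\le u\in X,\ a\preceq u\}$$
in the Banach case, and $P(a):=\inf\{t\ge0:\ a\preceq tR\mu(B)\}$ in the principal case.

The second infimum is finite. Indeed, $\mu(\diag Da)\le K\mu(B^{\oplus m})$ for some $K,m$. By Theorem~\ref{pietsch}, every $S$-invariant functional vanishes on $|a|-R\mu(\diag Da)$ and on $R\mu(B^{\oplus m})-mR\mu(B)$. So both sequences lie in $(I-S)X$, and $a\preceq KmR\mu(B)$.

In both cases $P$ is sublinear and vanishes on negative sequences and on real elements of $(I-S)X$. Hence every linear functional dominated by $P$ is positive and $S$-invariant. By the Hahn-Banach theorem, $P(x)=P(-x)=0$. In the principal case this gives $\pm x\preceq\eps b$ for all $\eps>0$, with $b=R\mu(B)$. In the Banach case choose $u_k\ge0$ with $\pm x\preceq u_k$ and $\|\diag Du_k\|_\J\le4^{-k}$; the same conclusion then holds with $b=\sum_k2^ku_k\in X$. Summing $\pm x\le\eps b+y^\pm-Sy^\pm$ over $[p,q]$ yields~\eqref{interval} with $z=|y^+|+|y^-|$.
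\end{proof}

\begin{cor}
Let $A\in\M_\psi$ and $x=R\lambda(A)-cw$. All positive normalised traces on $\M_\psi$ take the value $c$ on $A$ if and only if
$$\lim_{m\to\infty}\limsup_{n\to\infty}\frac1{\Psi_n}\sum_{k=0}^n|(\bar S_mx)_k|=0 .$$
For $\M_{1,\infty}$ this is condition~\eqref{ptlog}.
\end{cor}

\begin{proof}
Inequality~\eqref{interval} gives $|\bar S_mx|\le\eps\bar S_mb+(z+S^mz)/m$. So $\|\bar S_mx\|\le\eps\|b\|+2\|z\|/m$, which proves necessity. Conversely, Theorem~\ref{dom}(ii) gives
$$|\tau(A)-c|=|\theta(\bar S_mx)|\le\theta(|\bar S_mx|)\le\|\tau\|\limsup_n(W|\bar S_mx|)_n$$
for every $\tau\in\PT$ and every $m$.
\end{proof}

The next result is Theorem~\ref{main}(v).

\begin{prop}\label{ptd}
Assume~\eqref{dix}. There are a positive $A\in\cL_\psi$ and a positive normalised trace $\tau$ on $\M_\psi$ such that $\tau(A)=3/2$, while all Dixmier traces equal $1$ on $A$.
\end{prop}

\begin{proof}
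By~\eqref{dix}, $\delta_n:=\sup_{k\ge n}(w_k/\Psi_k)^{1/2}$ decreases to zero. Put $\phi_n:=\sum_{k\le n}w_k/(\delta_k\Psi_k)$, so that $0<\phi_n-\phi_{n-1}\le\delta_n$. For $\ell\in\{1,2\}$ and $\zeta_n=e^{i\ell\phi_n}$ we have
$$i\ell w_n\zeta_n=\delta_n\Psi_n(\zeta_n-\zeta_{n-1})+o(w_n).$$
Summation by parts gives
$$\Big|\sum_{k\le n}\delta_k\Psi_k(\zeta_k-\zeta_{k-1})\Big|\le\delta_n\Psi_n+\sum_{k\le n}|\delta_k\Psi_k-\delta_{k-1}\Psi_{k-1}|\le3\sum_{k\le n}\delta_kw_k .$$
The last sum is $o(\Psi_n)$, so $W(w\zeta)\to0$. For $h:=1+\cos\phi$ it follows that $W(hw)\to1$ and $W(h^2w)\to3/2$.

Fix a Banach limit $\beta$ and put $\theta(a):=\beta(W(ha))$ on $X(\M_\psi)$. Since $h_n-h_{n-1}\to0$, we have $W(hSa-S(ha))\to0$. Thus $\theta$ is positive and $S$-invariant, and $\theta(w)=1$. Take the corresponding trace and $A=\diag D(hw)$.
\end{proof}

We turn to the three classes of Dixmier traces. The first lemma converts questions on operators into questions on sequences with controlled increments.

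\begin{lem}\label{range}
(i) If $A=A^*\in\J$ and $G=G(A)$, then there is $B\in\J$ with $|G-SG|\le\nu(B)$.

(ii) If $G\in l_\infty$ is real and $|G-SG|\le b/\Psi$ with $0\le b\in X(\J)$, then there is a real sequence $a$ with $|a|\le b+\|G\|_\infty w$ such that $A=\diag Da\in\J$ satisfies $\tau_\beta(A)=\beta(G)$ for all $\beta\in\fB_1$.
\end{lem}

\begin{proof}
The relation $G=Wa$ is equivalent to
$$a_n=\Psi_n(G_n-G_{n-1})+w_nG_{n-1},\qquad n\ge0 .$$
In (i), $|a|=|R\lambda(A)|\le R\mu(A)$, and we take $B=\diag(\mu(A)+\|G\|_\infty\mu(A_\psi))$. In (ii) we define $a$ by this formula and use $w\in X(\J)$.
\end{proof}

The second lemma is a pair of Tauberian theorems. It takes the place of Hardy's theorem in the argument of~\cite{SSUZ}. Let us say that a real sequence $G$ \emph{returns below $c$} if, for all $\eps,\delta>0$ and all large $n$, the interval $[n,(1+\delta)n]$ contains a point $k$ with $G_k<c+\eps$. This is so if $CG\to c$. It is also so if $\{k:G_k>c+\eps\}$ has density zero for every $\eps>0$.

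\begin{lem}\label{tauber}
Let $G\in l_\infty$ be real and $|G-SG|\le\nu$.

(i) If $\nu$ does not split at short range and $G$ returns below $c$, then $\rho_1(G)\le c$.

(ii) If $\nu$ does not split at long range, then $\{k:G_k>\rho_3(G)+\eps\}$ has density zero for every $\eps>0$. In particular, $\rho_2(G)=\rho_3(G)$ and $G$ returns below $\rho_3(G)$.
\end{lem}

\begin{proof}
In (ii) put $c=\rho_3(G)$. In both parts we consider, for $\eps>0$, the sets $E=\{k:G_k>c+2\eps\}$ and $F=\{k:G_k<c+\eps\}$. Given $q_j<r_j$ in $E$, let $p_j$ be the last point of $F$ before $q_j$, and $s_j$ the first point of $F$ after $r_j$. Whenever these points exist,
\begin{equation}\label{two}
\sum_{n=p_j+1}^{q_j}\nu_n\ge G_{q_j}-G_{p_j}\ge\eps,\qquad\sum_{n=r_j+1}^{s_j}\nu_n\ge G_{r_j}-G_{s_j}\ge\eps .
\end{equation}

(i) Suppose that $\rho_1(G)>c+2\eps$. Then $\delta:=\rho_1(\chi_E)>0$. By~\eqref{rho}, for large $j$ there is an interval of length $j$, lying beyond $j^2$, which contains at least $\delta j/2$ points of $E$. Let $q_j$ and $r_j$ be the first and last of them. Then $r_j-q_j\to\infty$ and $r_j/q_j\to1$. Since $G$ returns below $c$, we have $p_j/q_j\to1$ and $s_j/r_j\to1$. By~\eqref{two}, $\nu$ splits at short range, a contradiction.

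(ii) By Lemma~\ref{b3}(i) there is $K$ such that $F$ meets every interval $[n,Kn]$, $n\ge1$. Suppose that $E$ has upper density $2\delta>0$. For infinitely many $n$ the interval $[\delta n/2,n]$ then contains at least $\delta n$ points of $E$. So there are $q_j<r_j$ in $E$ with $q_j\to\infty$ and $1+\delta/2\le r_j/q_j\le2/\delta$. The ratios $q_j/p_j$ and $s_j/r_j$ are bounded by the choice of $K$. By~\eqref{two}, $\nu$ splits at long range, a contradiction. The remaining claims follow from~\eqref{rho} and $\rho_3\le\rho_2$.
\end{proof}

The third lemma shows that these Tauberian conditions cannot be weakened.

\begin{lem}\label{examples}
Let $0\le b\in X(\J)$ and $\nu=b/\Psi$.

(i) If $\nu_n\not\to0$, then $\J^{\lim}\ne\J^{\cD}$.

(ii) If $\nu$ splits at short range, then $\J^{\cD}\ne\J^{\cC}$.

(iii) If $\nu$ splits at long range, then $\J^{\cC}\ne\J^{\cD_M}$ and $\cD\ne\cC$.
\end{lem}

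\begin{proof}
(i) Choose $\eps>0$ and $n_j$ with $\nu_{n_j}\ge\eps$, so sparse that $n_{j+1}\ge n_j+2$ and that $\alpha_j:=\eps2^{-n_j}\Psi_{n_j}$ satisfies $\alpha_{j+1}<\alpha_j/2$. Let $u=\eps\Psi\chi_{\{n_j:j\ge1\}}\le b$ and $A=\diag D(u-Su)$. Every trace on $\J$ vanishes on $A$. The sequence $\lambda(A)$ lists, for $j=1,2,\dots$ in turn, $2^{n_j}$ copies of $\alpha_j$ and $2^{n_j+1}$ copies of $-\alpha_j/2$. Its first $N_j=2^{n_j}+3\sum_{i<j}2^{n_i}<2^{n_j+1}$ terms have sum $\eps\Psi_{n_j}\ge\eps\psi(N_j)$. The normalised sums therefore do not tend to zero, and $A\in\J^\cD\setminus\J^{\lim}$.

(ii), (iii) Take the data of the splitting, and pass to a subsequence with $p_{j+1}>s_j$ and $p_{j+1}/s_j\to\infty$. Write $\nu[p,q]=\sum_{n=p}^q\nu_n$ and put
$$G_n:=\eps\cdot\begin{cases}
\nu[p_j,n]/\nu[p_j,q_j],& p_j\le n\le q_j,\\
1,& q_j<n<r_j,\\
1-\nu[r_j,n]/\nu[r_j,s_j],& r_j\le n\le s_j,
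\end{cases}$$
with $G_n:=0$ elsewhere. Then $0\le G\le\eps$ and $|G-SG|\le\nu$. By Lemma~\ref{range}(ii), there is $A=A^*\in\J$ with $\tau_\beta(A)=\beta(G)$ for all $\beta$. In both cases $r_j-q_j\to\infty$, so $\rho_1(G)=\eps$. Since $s_{j-1}=o(p_j)$, we also have $\liminf CG=0$ and
$$\eps\limsup_j(1-q_j/r_j)\le\limsup CG\le\eps\limsup_j(1-p_j/s_j).$$

In case (ii), $CG\to0$. Thus all Connes-Dixmier traces vanish on $A$, but some Dixmier trace does not.

In case (iii), $0<\rho_2(G)<\rho_1(G)$. Hence $CG$ diverges and $\cD\ne\cC$. On the other hand, all traces from $\cD_M$ vanish on $A$ by Lemma~\ref{b3}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (v) is Proposition~\ref{ptd}. In parts (i)--(iv), the necessity of the stated conditions follows from Lemma~\ref{examples} with $b=R\mu(A)$, together with the inclusions $\cD_M\subset\cC\subset\cD$. We prove sufficiency.

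(i) Assume $(N_0)$ and let $A\in\J^\cD$. For $k\in I_{n+1}$ we have $\mu(k,A)\le2^{-n}\Psi_n\nu_n(A)$. So $\mu(k,A)=\eps_k\psi(k+1)/(k+1)$ with $\eps_k\to0$. Weyl's inequality and the bound $N!\ge(N/e)^N$ give
$$|\lambda(k,A)|\le\Big(\prod_{i\le k}\mu(i,A)\Big)^{\frac1{k+1}}\le\Big(\prod_{i\le k}\eps_i\Big)^{\frac1{k+1}}\frac{e\,\psi(k+1)}{k+1}.$$
Therefore $\sum_{k\in I_n}|\lambda(k,A)|=o(\Psi_n)$. Also $w_n=o(\Psi_n)$, by $(N_0)$ applied to $A_\psi$. It follows that the increments of $G(A)$ tend to zero, and that $\psi(N+1)^{-1}\sum_{k\le N}\lambda(k,A)=G(A)_n+o(1)$ uniformly in $N\in I_n$. By Lorentz's theorem, an almost convergent sequence whose increments tend to zero is convergent. Hence $A\in\J^{\lim}$.

(ii) Assume $(N_1)$ and let $A\in\J^\cC$. Positive traces are real on self-adjoint operators, so the real and imaginary parts of $A$ are in $\J^\cC$. We may thus suppose that $A=A^*$. Then $CG(A)\to c$ for some real $c$. Lemmas~\ref{range}(i) and~\ref{tauber}(i), applied to $G(A)$ and $-G(A)$, give $\beta(G(A))=c$ for every Banach limit $\beta$. So $A\in\J^\cD$.

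(iii) Assume $(N_2)$. By Lemmas~\ref{range}(i) and~\ref{tauber}(ii), $\rho_2(G(A))=\rho_3(G(A))$ for all $A=A^*\in\J$. The set $\fB_3$ is convex and weak$^*$ compact, so $\cD_M$ is convex and compact in the topology of pointwise convergence. If some $\tau\in\cC$ were outside $\cD_M$, separation would give $A=A^*\in\J$ with $\rho_2(G(A))\ge\tau(A)>\rho_3(G(A))$. Hence $\cC=\cD_M$, and so $\J^\cC=\J^{\cD_M}$.

(iv) Assume $(N_1)$ and $(N_2)$, and let $A=A^*\in\J$. By Lemma~\ref{tauber}(ii), $G(A)$ returns below $\rho_3(G(A))$. By Lemma~\ref{tauber}(i), $\rho_1(G(A))=\rho_3(G(A))$. The same separation argument gives $\cD=\cD_M$, and hence $\cD=\cC$.
\end{proof}

\section{Application to Marcinkiewicz and principal ideals}\label{app}

\begin{thm}
On every ideal $\M_\psi$ we have
$$\cD_M\subsetneq\cC\subsetneq\cD,\qquad\M_\psi^{\lim}\subsetneq\M_\psi^{\cD}\subsetneq\M_\psi^{\cC}\subsetneq\M_\psi^{\cD_M}.$$
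\end{thm}

\begin{proof}
Choose $n_j>j^2$ with $\Psi_{n_{j+1}}\ge2\Psi_{2n_j}$. Let $b=\Psi\chi_E$, where $E=\bigcup_{j\ge1}\{n_j,n_j+j,2n_j\}$. Then $\|b\|\le6$, so $b\in X(\M_\psi)$. The sequence $b/\Psi=\chi_E$ does not tend to zero and splits at both ranges. Apply Lemma~\ref{examples}.
\end{proof}

Next we show that the decay rate $O(1/k)$ in~\cite[Theorem 7.7]{SSUZ} cannot be relaxed.

\begin{thm}\label{sharp}
Let $g$ be a positive decreasing sequence with $kg(k)\to\infty$. There is a self-adjoint $A\in\M_{1,\infty}$ with $\mu(k,A)\le g(k)$ for all $k$ which is Connes-Dixmier measurable but not Dixmier measurable.
\end{thm}

\begin{proof}
Choose integers $L_j\ge j$ and $n_j=jL_j$ such that $n_{j+1}\ge3jn_j$ and $2^ng(2^{n+1})\ge j$ for $n\ge n_j$. Let $a=j$ on $[n_j,n_j+L_j)$, $a=-j$ on $[n_j+L_j,n_j+2L_j)$, and $a=0$ elsewhere. The $j$-th block contributes $2n_j$ to $\sum|a_n|$, so $A=\diag Da\in\M_{1,\infty}$ by Lemma~\ref{norm}. Also $|Da|\le g$, whence $\mu(A)\le g$.

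We have $\tau_\beta(A)=\beta(Ca)/\log2$. The sequence $Ca$ takes values in $[0,1]$ and is supported in $\bigcup_j[n_j,n_j+2L_j)$, a set of density zero. Thus $C^2a\to0$, and all Connes-Dixmier traces vanish on $A$. However, $Ca\ge1/6$ on at least $L_j-1$ consecutive integers of the $j$-th block. So $\rho_1(Ca)\ge1/6$.
\end{proof}

For a principal ideal it suffices to test $(N_0)$, $(N_1)$ and $(N_2)$ on a generator $B$. Indeed, $\mu(k,A)\le K\mu(\lfloor k/2^m\rfloor,B)$ implies
\begin{equation}\label{gen}
\nu_n(A)\le2^{m+1}K\,\nu_{n-m-1}(B),\qquad n>m .
\end{equation}

\begin{thm}\label{regular}
Assume~\eqref{dix}.

(i) Dixmier and Connes-Dixmier measurability agree on $\cL_\psi$ if and only if
\begin{equation}\label{prv}
\lim_{r\downarrow1}\limsup_{t\to\infty}\frac{\psi(t^r)}{\psi(t)}=1 .
\end{equation}
The same condition is necessary and sufficient for them to agree on the positive cone of $\M_\psi$.

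(ii) We have $\cD=\cC$ on $\cL_\psi$ if and only if $\psi(t^2)/\psi(t)\to1$ as $t\to\infty$.
\end{thm}

\begin{proof}
Let $\nu=\nu(A_\psi)=w/\Psi$. Then $\nu_n\to0$, and $\nu_n\le\log(\Psi_n/\Psi_{n-1})\le3\nu_n$ for $n\ge1$. So~\eqref{prv} says that $\nu[p_j,s_j]\to0$ whenever $p_j\to\infty$ and $s_j/p_j\to1$. The condition in (ii) says the same for bounded $s_j/p_j$. If $\nu[p_j,s_j]\ge4\eps$ and $p_j\to\infty$, then for large $j$ the interval $[p_j,s_j]$ can be cut into three consecutive intervals of $\nu$-mass at least $\eps$. The length of the middle one tends to infinity, since $\nu_n\to0$.

(i) These remarks show that $\nu$ splits at short range exactly when~\eqref{prv} fails. The first claim follows from~\eqref{gen} and Theorem~\ref{main}(ii).

If~\eqref{prv} fails, the proof of Lemma~\ref{examples}(ii) with $b=w$ gives an example $\diag Da$ with $|a|\le Kw$. Then $\diag D(a+Kw)$ is a positive example. Conversely, assume~\eqref{prv}, and let $0\le A\in\M_\psi$ be such that $G=G(A)$ satisfies $CG\to c$. Given $\eps,\delta>0$ and large $n$, there are $k\in[(1-\delta)n,n]$ and $m\in[n,(1+\delta)n]$ with $G_k>c-\eps$ and $G_m<c+\eps$. The sequence $\Psi G$ increases, so
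$$(c-\eps)\Psi_k/\Psi_n\le G_n\le(c+\eps)\Psi_m/\Psi_n .$$
By~\eqref{prv}, $G_n\to c$, and $A$ is Dixmier measurable.

(ii) If $\psi(t^2)/\psi(t)\to1$, then $\nu$ splits at neither range. Otherwise, cut as above a sequence of intervals with $s_j/p_j$ bounded. Along a subsequence, the ratio of the endpoints of the middle interval either stays away from $1$ or tends to $1$. In the first case $\nu$ splits at long range. In the second case~\eqref{prv} fails and $\nu$ splits at short range. Apply~\eqref{gen} and Theorem~\ref{main}(iv).
\end{proof}

\begin{rem}
It is essential that $(N_1)$ involves two portions of mass rather than one. Let $\psi(t)=\log(1+t)$, and let $\J$ be generated by
$$B=A_\psi+\diag\sum_{j\ge1}2^{j-2^j}\chi_{[0,2^{2^j})},$$
a variant of an operator used in~\cite{SUZ}. Let $d(n)$ be the distance from $n$ to the set $\{2^j:j\ge1\}$. Summing over $I_n$ gives $\nu_n(B)=O\big(1/(n+1)+2^{-d(n)/2}\big)$ and $\nu_{2^j-1}(B)\ge1/(2\log2)$. Hence $B\in\M_{1,\infty}$ and $(N_0)$ fails. On the other hand, two intervals of mass at least $\eps$ inside a window with $s/p$ close to $1$ must both come within a bounded distance of the same power of $2$. So $(N_1)$ holds, and $\J^{\lim}\subsetneq\J^{\cD}=\J^{\cC}$.
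\end{rem}

\end{document}
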